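\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}
\title{The spectral expansion for the porous medium equation:\\ Necessary and sufficient conditions at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seis computed the spectrum of the porous medium equation linearized at the Barenblatt profile, and conjectured that it governs the long-time expansion of nonlinear solutions. For every exponent $m>1$, every dimension and every order $p>0$, we determine exactly which finite initial measures admit this expansion up to order $p$. In $L^1$, the mass outside the ball of radius $R$ must be $o(R^{-p})$ and, if $p$ is an eigenvalue, certain truncated moments of order $p$ must converge. In the quadratic Wasserstein distance, for $p>1$, the condition is that this mass be $o(R^{-2p})$. We also estimate the remainder from both sides, identify the term produced by a power tail, and show that logarithmic corrections can occur if and only if $m$ is rational. No regularity of the free boundary is used.
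\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the behavior for large times of the solution of
\begin{equation}\label{pme}
\partial_\tau u=\Delta u^m\quad\mbox{in }\R^N,\qquad u(0)=\mu,
\end{equation}
where $m>1$, $N\ge1$, and $\mu$ is a finite nonnegative measure. Every such solution approaches the Barenblatt solution of the same mass. For data of finite entropy, the optimal rate is due to {\sc Carrillo \& Toscani}, {\sc Otto}, and {\sc Del Pino \& Dolbeault} \cite{CT,Otto,DD}. Without a condition on the tail of $\mu$ there is no rate in $L^1$ \cite[Theorem 1.3]{V03}; see \cite{AT} for recent estimates in a weaker metric.

\medskip

{\sc Seis} \cite{S14} found all eigenvalues and eigenfunctions of the linearized equation. He proposed, as a conjecture for the nonlinear equation, an expansion whose exponents are sums of eigenvalues. For $N=1$ and compactly supported data, a complete expansion had been obtained by {\sc Angenent} \cite{Ang}. In higher dimensions, {\sc Seis} \cite{S15}, building on work of {\sc Koch} \cite{Koch}, later constructed invariant manifolds of every order for pressures that are Lipschitz close to the Barenblatt pressure, and computed the first three corrections. By the eventual regularity theorem of {\sc Kienzler, Koch \& V\'azquez} \cite{KKV}, this theory covers all compactly supported data. For fast diffusion we refer to {\sc Denzler, Koch \& McCann} \cite{DKM}.

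The higher order results for $m>1$ are proved in coordinates attached to the free boundary, and so they require compact support. For data of unbounded support there is a one-dimensional improvement of the rate by centering \cite{CDT}, but we know of no expansion.

\medskip

Our aim is to settle the question for arbitrary data. At every order we give a condition on $\mu$ that is necessary and sufficient for the expansion to hold. For the heat equation, the coefficients of the expansion are the polynomial moments of the datum \cite{DZ}. Here an eigenfunction of degree $\ell+2k$ turns out to correspond to a moment whose order is the {\em eigenvalue} $\lambda_{\ell k}$, in general not an integer. The form of our criterion is modeled on {\sc Ibragimov}'s theorem on Edgeworth expansions \cite{Ibr}, and that of our two-sided estimate on {\sc Hall}'s estimates in the central limit theorem \cite{Hall}.

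\subsection{Rescaling}

Let $\alpha=1/(N(m-1)+2)$ and $\rho(t,x)=e^{Nt}u\big(\alpha(e^{t/\alpha}-1),e^tx\big)$. Then \eqref{pme} becomes the confined equation
\begin{equation}\label{conf}
\partial_t\rho=\nabla\cdot(x\rho)+\Delta\rho^m,\qquad\rho(0)=\mu .
\end{equation}
A rate $e^{-pt}$ corresponds to $\tau^{-\alpha p}$, and a factor $t$ to a logarithm of $\tau$. We write
\[
\Phi(v)=\Big(\frac{m-1}m\,v_+\Big)^{\frac1{m-1}},\qquad v_*(x)=\frac{1-|x|^2}2,\qquad\rho_*=\Phi(v_*),
\]
and set $\Phi'(v)=0$ for $v\le0$. Thus $\Phi$ converts pressure into density, and $\rho_*$ is the Barenblatt profile. By the scaling $u\mapsto Ku(K^{m-1}\tau,\cdot)$ we may assume that $\mu$ has mass $M=\int\rho_*\,dx$.

\subsection{Linearization}

The density $\Phi(v_*+\varphi)$ formally solves \eqref{conf} if
\[
\E[\varphi]:=\partial_t\varphi+\Ha\varphi-Q(\varphi,\varphi)
\]
vanishes, where
\[
\Ha=-(m-1)v_*\Delta+x\cdot\nabla,\qquad Q(f,g)=(m-1)f\Delta g+\nabla f\cdot\nabla g .
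\]
The operator $\Ha$ is the displacement Hessian of \cite{S14}. Since $\Phi'(v_*)\Ha f=-\nabla\cdot(\rho_*\nabla f)$, it is symmetric on polynomials for the product
\[
\la f,g\ra=\int_{B_1}\Phi'(v_*)fg\,dx .
\]
By \cite[Theorem 1]{S14}, its eigenvalues and eigenfunctions are
\begin{gather*}
\lambda_{\ell k}=\ell+2k+(m-1)k(2k+2\ell+N-2),\\
F\Big(-k,\frac1{m-1}+\ell+\frac N2-1+k;\ell+\frac N2;|x|^2\Big)\,|x|^\ell\,Y\Big(\frac x{|x|}\Big).
\end{gather*}
Here $\ell,k\in\N_0$, with $\ell\le1$ if $N=1$, $F$ is the hypergeometric function, and $Y$ is a spherical harmonic of degree $\ell$. We include the constants, for which $\ell=k=0$.

We list these polynomials as an orthonormal system $(\psi_j)_{j\ge0}$, with eigenvalues $0=\lambda_0<1=\lambda_1\le\lambda_2\le\dots$. Those of degree at most $n$ span all polynomials of degree at most $n$. By the Chu--Vandermonde identity, the hypergeometric factor equals $(-1)^k(\frac1{m-1})_k/(\ell+\frac N2)_k$ at $|x|=1$. Hence
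\begin{equation}\label{trace}
\psi_j|_{\Sp}\mbox{ is a nonzero multiple of its spherical harmonic }Y.
\end{equation}

\subsection{The formal expansion}

Let $\Gamma\subset[1,\infty)$ be the discrete set of finite sums of positive eigenvalues, with repetitions allowed. Given real numbers $a=(a_j)_{j\ge1}$, we define polynomials $P_\lambda(t,x)$, $\lambda\in\Gamma$, recursively by
\begin{equation}\label{rec}
\begin{gathered}
(\partial_t+\Ha-\lambda)P_\lambda=\sum_{\lambda'+\lambda''=\lambda}Q(P_{\lambda'},P_{\lambda''}),\\
\la P_\lambda(0,\cdot),\psi_j\ra=a_j\quad\mbox{if }\lambda_j=\lambda .
\end{gathered}
\end{equation}
Expanding in the $\psi_j$ shows that there is exactly one polynomial solution. The {\em expansion of order $p$} is
\[
\varphi_a^p=\sum_{\lambda\in\Gamma,\ \lambda\le p}e^{-\lambda t}P_\lambda,\qquad
\sigma_a^p=\sigma[\varphi_a^p],\qquad\mbox{where }\sigma[\varphi]=\mathbf 1_{B_2}\Phi(v_*+\varphi).
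\]
It involves only the $a_j$ with $0<\lambda_j\le p$. Once $p$ is fixed, we put $a_j=0$ for all other $j\ge0$.

We measure pressures in the norm $\|\varphi\|=\|\varphi\|_{C^2(\bar B_2)}$. Clearly
\begin{equation}\label{res}
\varphi_a^p=O(e^{-t}),\qquad\E[\varphi_a^p]=O(e^{-p't})\quad\mbox{if }\Gamma\cap(p,p']=\emptyset .
\end{equation}
The sum in \eqref{rec} contains only indices $\lambda',\lambda''\le\lambda-1$. Therefore, if $a'_j=a_j$ whenever $\lambda_j<q$, then
\begin{equation}\label{dep}
\varphi^p_{a'}-\varphi^p_a=\sum_j(a_j'-a_j)e^{-\lambda_jt}\psi_j+O\big(e^{-(q+1/2)t}\big).
\end{equation}

\section{Rigorous part}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, and $\lesssim$ for an inequality up to a constant that does not depend on time. Besides interior estimates for uniformly parabolic equations \cite{LSU}, we use the following facts about \eqref{conf}.

\begin{itemize}
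\item[(F1)] Every finite nonnegative measure is the datum of a unique weak solution. It conserves mass, and for positive times it is continuous with values in $L^1$ and strong, that is, $\partial_\tau u,\Delta u^m\in L^1_{\rm loc}$. Two solutions satisfy $\int(\rho-\rho')_+(t)\,dx\le(\mu-\mu')_+(\R^N)$. See \cite{Pierre} and \cite[Chs.\ 9, 13]{V07}.
\item[(F2)] $\|\rho(t)\|_\infty^{m-1}\le C\mu(\R^N)^{2\alpha(m-1)}(1+t^{2\alpha-1})$ with $C=C(N,m)$ \cite[Ch.\ 9]{V07}. Solutions of mass $M$ are uniformly H\"older continuous for $t\ge1$ \cite{DF}.
\item[(F3)] Solutions of mass $M$ with finite second moment satisfy $d_2(\rho(t),\rho_*)\le e^{1-t}d_2(\rho(1),\rho_*)$ for $t\ge1$ \cite[Theorem 1]{Otto}. Here $d_r$ is the Wasserstein distance of order $r$.
\end{itemize}

\subsection{Main results}

In Theorems \ref{T1}--\ref{T4}, $\mu$ is a nonnegative measure of mass $M$ and $\rho$ solves \eqref{conf}.

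\begin{theorem}[Expansion in $L^1$]\label{T1}
For every $p>0$ the following are equivalent.
\begin{itemize}
\item[(a)] There is $a$ such that $\|\rho(t)-\sigma_a^p(t)\|_1=o(e^{-pt})$ as $t\to\infty$.
\item[(b)] $\mu(|y|>R)=o(R^{-p})$ as $R\to\infty$ and, for every $(\ell,k)$ with $\lambda_{\ell k}=p$ and every spherical harmonic $Y$ of degree $\ell$,
\[
\int_{|y|\le R}|y|^p\,Y\Big(\frac y{|y|}\Big)\,d\mu(y)\quad\mbox{has a finite limit as }R\to\infty .
\]
\end{itemize}
The coefficients in (a) are unique. The equivalence remains true if $o$ is replaced by $O$ in both statements and ``has a finite limit'' by ``stays bounded''.
\end{theorem}

A finite moment of order $p$ is thus always sufficient. It is also necessary when $p$ is a radial eigenvalue $\lambda_{0k}$. For example, the term of order $1/\tau$, which contains the time delay, exists precisely if $\mu$ has a finite moment of order $\lambda_{01}=N(m-1)+2$. The expansion holds to all orders precisely if all moments of $\mu$ are finite. These statements are asymptotic; we make no claim about convergence of the infinite series.

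\medskip

Theorem \ref{T1} follows from an estimate of the remainder in terms of the truncated moments
\[
\M_j(R)=\int_{|y|\le R}|y|^{\lambda_j}\psi_j\Big(\frac y{|y|}\Big)\,d\mu(y),
\]
where the integrand is extended to $y=0$ by continuity.

\begin{theorem}[Size of the remainder]\label{T2}
Let $p>0$, and suppose that $\mu$ has finite moments of all orders in $(0,p)$. There are $\gamma>0$ and real numbers $c_j$, with $c_j=0$ for $\lambda_j>p$, with the following property. Fix any $a$ and any radial eigenvalue $\Lambda=\lambda_{0k}>p$, and put, with $R=e^t$,
\[
D_a(t)=\int\min\Big\{1,\frac{|y|^\Lambda}{R^\Lambda}\Big\}\,d\mu+\sum_{0<\lambda_j<\Lambda}R^{-\lambda_j}\big|c_j-a_j+\M_j(R)\big| .
\]
Then, for some $C$ and all large $t$,
\[
C^{-1}D_a(t)-Ce^{-(p+\gamma)t}\le\|\rho(t)-\sigma_a^p(t)\|_1\le CD_a(t)+Ce^{-(p+\gamma)t}.
\]
\end{theorem}

We call $a$ {\em admissible} if $a_j=c_j+\M_j(\infty)$ for $0<\lambda_j<p$.

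The spectrum in \cite{S14} was derived from the geometry of $d_2$. In this metric the criterion is different. We denote by $\hat\sigma$ the multiple of $\sigma$ that has mass $M$.

\begin{theorem}[Expansion in Wasserstein distance]\label{T3}
Let $p>1$ and $1<r<\infty$. There is $a$ with $d_r(\rho(t),\hat\sigma_a^p(t))=o(e^{-pt})$ if and only if $\mu(|y|>R)=o(R^{-rp})$. The same holds with $O$ in place of $o$.
\end{theorem}

For centered data, the coefficients with $\lambda_j=1$ vanish, because $\int x\rho(t)\,dx=0$. In view of Lemma \ref{L2} below, such data therefore satisfy $d_2(\rho(t),\rho_*)=O(e^{-2t})$ if and only if $\mu(|y|>R)=O(R^{-4})$.

The next result describes the order at which a power tail ends the expansion.

\begin{theorem}[Power tails]\label{T4}
Let $p>0$. Suppose that there is a finite measure $\nu$ on $\Sp$ such that $R^p\int_{|y|>R}Y(y/|y|)\,d\mu\to\int Y\,d\nu$ for every continuous $Y$. Let $a$ be admissible, and write $\nu_j=\int\psi_j\,d\nu$.
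\begin{itemize}
\item[(i)] If $p$ is not an eigenvalue, there is a unique finite signed measure $W$ on $\bar B_1$ with
\begin{equation}\label{W}
\int\psi_j\,dW=\frac{p\,\nu_j}{\lambda_j-p}\quad\mbox{for all }j\ge0 .
\end{equation}
It has a density in $B_1$, to which $e^{pt}(\rho(t)-\sigma_a^p(t))$ converges locally uniformly.
\item[(ii)] If $p$ is an eigenvalue, then
\[
\Big\|\rho(t)-\sigma\Big[\varphi_a^p+p\,te^{-pt}\sum_{\lambda_j=p}\nu_j\psi_j\Big]\Big\|_1=o(te^{-pt}).
\]
\end{itemize}
\end{theorem}

Part (i) gives a meaning to functions that are discarded in \cite{S14}. If $p>0$ is not an eigenvalue, the equation $\Ha f=pf$ has a solution $f=F(\cdot,\cdot;\ell+\frac N2;|x|^2)|x|^\ell Y$ with a nonterminating series, and its flux $\rho_*\,x\cdot\nabla f$ tends to a nonzero multiple of $Y$ at $\partial B_1$. If we normalize this flux to be $pY$, Green's formula shows that $\Phi'(v_*)f\,dx$ satisfies \eqref{W} for the measure $\nu$ with density $Y$. The boundary flux is supplied by the tail of the datum.

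\medskip

Finally, every choice of finitely many coefficients occurs, and we can say when the powers of $t$ in \eqref{rec} are needed.

\begin{theorem}[Coefficients and resonances]\label{T5}\mbox{}
\begin{itemize}
\item[(i)] For every $p>0$ and every $a$, there is a compactly supported solution on some interval $[T,\infty)$ with $\|\rho(t)-\sigma_a^p(t)\|_1=o(e^{-pt})$.
\item[(ii)] The polynomials $P_\lambda$ are independent of $t$ for all $a$ and $\lambda$ if and only if $m$ is irrational.
\end{itemize}
\end{theorem}

So the purely exponential form of the expansion written in \cite{S14} is correct for irrational $m$, and fails for some solutions for every rational $m$. The possibility of such resonances goes back to \cite{Ang}, and their absence for irrational $m$ is noted in \cite{DKM} for fast diffusion.

\medskip

The proofs rest on the observation that each $\psi_j$ extends to an eigenfunction on all of $\R^N$, homogeneous of degree $\lambda_j$ outside $B_1$. In Subsection \ref{S2} we show that the integrals of the remainder against finitely many of these functions control its $L^1$ norm. This is in the spirit of determining modes \cite{FP}, and the use of a weight to improve the decay is familiar from \cite{GW}. In Subsection \ref{S3} we compute these integrals from $\mu$. Theorems \ref{T1}--\ref{T4} are proved in Subsection \ref{S4}, and Theorem \ref{T5} in Subsection \ref{S5}. The appendix contains four auxiliary lemmas, whose proofs are independent of these subsections.

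\subsection{Control of the remainder by finitely many modes}\label{S2}

Define
\[
\Psi_j(x)=\psi_j(x)\quad\mbox{for }|x|\le1,\qquad\Psi_j(x)=|x|^{\lambda_j}\psi_j(x/|x|)\quad\mbox{for }|x|>1 .
\]
On $\partial B_1$ the eigenvalue equation reads $x\cdot\nabla\psi_j=\lambda_j\psi_j$. Hence $\Psi_j\in C^1\cap W^{2,\infty}_{\rm loc}$, and
\begin{equation}\label{ext}
A_*\Delta\Psi_j-x\cdot\nabla\Psi_j=-\lambda_j\Psi_j\quad\mbox{a.e.\ in }\R^N,\qquad A_*=m\rho_*^{m-1}.
\end{equation}
We fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. The function $\zeta_j=-\Psi_j\,x\cdot\nabla\chi$ is smooth and vanishes on $B_2$.

Let $\rho$ be a solution of finite mass, let $\varphi(t,x)$ be smooth with $\|\varphi(t)\|$ small, and put
\[
\sigma=\sigma[\varphi],\qquad w=\rho-\sigma,\qquad w_j(t)=\int w\,\chi\Psi_j\,dx .
\]
By Lemma \ref{L1},
\begin{equation}\label{weq}
\partial_tw=\Delta(Aw)+\nabla\cdot(xw)-\mathbf 1_{B_2}\Phi'(v_*+\varphi)\E[\varphi],
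\end{equation}
where $A=m\int_0^1(\theta\rho+(1-\theta)\sigma)^{m-1}d\theta$. Since $\Phi$ and $s\mapsto s^{m-1}$ are locally H\"older continuous, there is $\beta=\beta(m)>0$ such that
\begin{equation}\label{A}
\|A-A_*\|_\infty\lesssim\big(\|\rho-\rho_*\|_\infty+\|\varphi\|\big)^\beta
\end{equation}
as long as the right-hand side is bounded. Testing \eqref{weq} with $\chi\Psi_j$ and using \eqref{ext}, we see that $w_j$ is $C^1$ and
\begin{equation}\label{mode}
\Big|\dot w_j+\lambda_jw_j-\int\rho\,\zeta_j\,dx\Big|\le C_j\big(\|A-A_*\|_\infty\|w\|_1+\|\E[\varphi]\|\big).
\end{equation}

\begin{proposition}[Finitely many modes suffice]\label{P1}
For every $\kappa>0$ there are $\eps,\delta\in(0,1)$, $J\in\N$ and $C$, depending only on $N,m,\kappa$, with the following property. If
\[
\|\rho(t)-\rho_*\|_\infty+\|\varphi(t)\|+\|\partial_t\varphi(t)\|\le\eps\quad\mbox{for all }t\ge T,
\]
then, for all $t\ge T$,
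\[
\|w(t)\|_1\le Ce^{-\kappa(t-T)}\|w(T)\|_1+C\int_T^te^{-\kappa(t-s)}S(s)\,ds,
\]
where
\[
S(t)=\sum_{j=0}^J|w_j(t)|+E(t)+\int_{|x|\ge1+\delta}\rho(t)\,dx,\qquad
E(t)=\sup_{s\ge T,\ t-1\le s\le t}\|\E[\varphi](s)\| .
\]
\end{proposition}

\begin{proof}
{\em Step 1. A weighted $L^1$ inequality.} In the variables of \eqref{pme}, the time derivative of $w$ and the Laplacian of $Aw=\rho^m-\sigma^m$ are locally integrable, by (F1) and Lemma \ref{L1}. Since $w$ and $Aw$ have the same sign, Kato's inequality \cite{Kato} gives
\[
\partial_t|w|\le\Delta(A|w|)+\nabla\cdot(x|w|)+\mathbf 1_{B_2}\Phi'(v_*+\varphi)|\E[\varphi]|
\]
in the sense of distributions. Let $K=\kappa+2$, and let $g\ge1$ be smooth, equal to $e^{K|x|^2}$ on $B_2$ and constant outside $B_3$. On $B_2$,
\[
A\Delta g-x\cdot\nabla g\le Kg\big((2N+16K)A-2|x|^2\big).
\]
The function $A_*$ is continuous and vanishes outside $B_1$. By \eqref{A} we can therefore choose $r_0<1$ and $\eps$ so that the right-hand side is at most $-Kg$ for $r_0\le|x|\le2$. Elsewhere $A\Delta g-x\cdot\nabla g+Kg$ is bounded. As $w$ is integrable, $g$ is an admissible test function, and $G(t)=\int g|w|\,dx$ satisfies
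\begin{equation}\label{G}
\dot G\le-KG+C\int_{B_{r_0}}|w|\,dx+C\int_{|x|\ge2}\rho\,dx+CE .
\end{equation}
Note that $G$ is continuous and comparable to $\|w\|_1$.

\medskip

{\em Step 2. An interior estimate.} Fix $r_0<r_1<r_2<1$. For small $\eps$, both $\rho$ and $\sigma$ lie between two positive constants on a fixed neighborhood of $\bar B_{r_2}$. There $\rho$ solves a uniformly parabolic equation, so its derivatives are bounded on $B_{r_2}$ for $t\ge T+\frac12$. On this set $A$ is bounded below, and $\partial_tA$, $\nabla A$, $\nabla^2A$ are bounded. We apply to the linear equation \eqref{weq} the local $L^1$--$L^\infty$ bound, and then the interior $W^{2,1}_q$ estimate with $q>N+2$. This yields
\begin{equation}\label{int}
\|w(t)\|_{C^1(B_{r_1})}\le C\int_{t-1}^t\|w(s)\|_1\,ds+CE(t)\quad\mbox{for }t\ge T+1 .
\end{equation}

{\em Step 3. Reduction to finitely many modes.} Let $0<\eta<r_1-r_0$. Choose continuous functions $f_1,\dots,f_I\ge0$ whose sum is at most $1$ and equals $1$ on $B_{r_0}$, each supported in a ball of diameter $\eta$ inside $B_{r_1}$. On such a ball, either $w$ has one sign or $|w|\le\eta\|w\|_{C^1(B_{r_1})}$. Therefore
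\[
\int_{B_{r_0}}|w|\,dx\le\sum_{i=1}^I\Big|\int wf_i\,dx\Big|+\eta|B_1|\,\|w\|_{C^1(B_{r_1})}.
\]
By the Weierstrass theorem there are $J$ and linear combinations $F_i$ of $\chi\Psi_0,\dots,\chi\Psi_J$ with $|f_i-F_i|<\eta/I$ on $\bar B_1$. By continuity this bound persists on some $B_{1+\delta}$. We decrease $\eps$ so that $\sigma$ is supported in $B_{1+\delta}$. Then
\[
\sum_{i=1}^I\Big|\int wf_i\,dx\Big|\le\eta\|w\|_1+C_\eta S .
\]

{\em Step 4. Conclusion.} Put $Z=e^{\kappa t}G$. Steps 1--3 give, for $t\ge T+1$,
\[
\dot Z\le-2Z+C_0\eta\Big(Z+\int_{t-1}^tZ\,ds\Big)+C_\eta e^{\kappa t}S,
\]
with $C_0$ independent of $\eta$. We fix $\eta\le1/C_0$ and integrate, which gives
\[
Z(t)\le Z(T+1)+\int_T^{T+1}Z\,ds+C\int_T^te^{\kappa s}S\,ds .
\]
For $T\le t\le T+1$, \eqref{G} and Gronwall's lemma give $Z(t)\le CZ(T)+C\int_T^te^{\kappa s}S\,ds$. The two bounds prove the proposition.
\end{proof}

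\subsection{Asymptotics of the modes}\label{S3}

We write $\omega(t)=\mu(|y|>e^t)$ and introduce the smoothly truncated moments
\[
\tilde\M_j(t)=\int\chi(e^{-t}y)\,|y|^{\lambda_j}\psi_j\Big(\frac y{|y|}\Big)\,d\mu .
\]
Because $\Psi_j$ is homogeneous outside $B_1$,
\begin{equation}\label{Mdot}
e^{-\lambda_jt}\frac d{dt}\tilde\M_j(t)=\int\zeta_j(e^{-t}y)\,d\mu=O(\omega(t)).
\end{equation}
If $\mu(|y|>R)=o(R^{-p})$, summation over dyadic shells gives
\begin{equation}\label{dyadic}
\begin{aligned}
R^{-\lambda}\int_{|y|>R}|y|^\lambda\,d\mu&=o(R^{-p})\quad\mbox{for }0\le\lambda<p,\\
R^{-\lambda}\int_{|y|\le R}|y|^\lambda\,d\mu&=o(R^{-p})\quad\mbox{for }\lambda>p .
\end{aligned}
\end{equation}
The same holds with $O$ in place of $o$, and then $\int_{|y|\le R}|y|^p\,d\mu=O(\log R)$.

\begin{proposition}[The modes are moments]\label{P2}
Suppose that $\mu$ has finite moments of all orders in $(0,p)$. There are $\gamma\in(0,\frac14]$ and numbers $c_j$, with $c_0=-\M_0(\infty)$ and $c_j=0$ for $\lambda_j>p$, such that for every admissible $a$ and every $j\ge0$ the modes of $w=\rho-\sigma_a^p$ satisfy
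\[
w_j(t)=z_j(t)+O\big(e^{-(p+\gamma)t}\big),\qquad z_j(t):=e^{-\lambda_jt}\big(c_j-a_j+\tilde\M_j(t)\big).
\]
\end{proposition}

If the critical moments diverge, the corresponding coefficients can be allowed to vary in time.

\begin{proposition}[Running coefficients]\label{P3}
Suppose that $\mu(|y|>R)=o(R^{-p})$. Let $a$ be admissible and $\varphi=\varphi_a^p+\sum_{\lambda_j=p}z_j\psi_j$. Then $\|\rho-\sigma[\varphi]\|_1=o(e^{-pt})$. The same holds with $O$ in place of $o$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P2}]
By \eqref{dep} and Lemma \ref{L1}, if $a'_j=a_j$ for $\lambda_j<q$, then $\|\sigma^p_{a'}-\sigma^p_a\|_1\lesssim e^{-qt}$ and, for every $j\ge0$,
\begin{equation}\label{shift}
\int(\sigma_{a'}^p-\sigma_a^p)\chi\Psi_j\,dx=(a_j'-a_j)e^{-\lambda_jt}+O\big(e^{-(q+1/2)t}\big).
\end{equation}
We have $\omega(t)\lesssim e^{-qt}$ for every $q<p$. By \eqref{res}, \eqref{A} and Lemmas \ref{L3} and \ref{L4}, we can thus fix $0<\gamma<\min\{p,\frac14\}$ such that $\Gamma\cap(p,p+3\gamma]=\emptyset$ and, for all $a$ and $j$,
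\begin{gather*}
\|A-A_*\|_\infty\lesssim e^{-3\gamma t},\\
\|\E[\varphi_a^p]\|+\Big|\int\rho\,\zeta_j\,dx-\int\zeta_j(e^{-t}y)\,d\mu\Big|\lesssim e^{-(p+3\gamma)t}.
\end{gather*}

{\em Step 1. Integration of the mode equations.} Suppose that $w=\rho-\sigma_a^p$ satisfies
\begin{equation}\label{hyp}
\|w(t)\|_1\lesssim e^{-qt}
\end{equation}
for some $a$ and some $q\in(0,p)$. By \eqref{mode} and \eqref{Mdot},
\[
\Big(\frac d{dt}+\lambda_j\Big)\big(w_j-e^{-\lambda_jt}\tilde\M_j\big)=O\big(e^{-(q+3\gamma)t}\big).
\]
Hence there are constants $b_j$, with $b_j=0$ for $\lambda_j\ge q+3\gamma$, such that
\begin{equation}\label{star}
w_j=e^{-\lambda_jt}\big(b_j+\tilde\M_j(t)\big)+O\big(e^{-(q+2\gamma)t}\big).
\end{equation}

{\em Step 2. Improvement of the rate.} Let $q<q'<p$ with $q'\le q+\gamma$. The moment of order $q'$ is finite. Therefore $e^{-\lambda_jt}(\tilde\M_j(t)-\M_j(\infty))=O(e^{-q't})$ if $\lambda_j<q'$, and $e^{-\lambda_jt}\tilde\M_j(t)=O(e^{-q't})$ if $\lambda_j\ge q'$. Thus
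\[
w_j=b_j'e^{-\lambda_jt}+O(e^{-q't}),
\]
with $b'_j=0$ for $\lambda_j\ge q'$. By \eqref{hyp}, also $b_j'=0$ for $\lambda_j<q$, and in particular for $j=0$.

Put $a'=a+b'$. By \eqref{shift}, all modes of $\rho-\sigma_{a'}^p$ are $O(e^{-q't})$. Proposition \ref{P1} with $\kappa=p+1$ applies for large $T$, by Lemma \ref{L3}, and Lemma \ref{L4} bounds its exterior term. We obtain $\|\rho-\sigma_{a'}^p\|_1\lesssim e^{-q't}$.

\medskip

{\em Step 3. Conclusion.} By Lemmas \ref{L1} and \ref{L3}, \eqref{hyp} holds with $a=0$ and some $q>0$. After finitely many applications of Step 2, $q$ exceeds $p-\gamma$ and all eigenvalues below $p$. From then on $b'=0$. So there is $a^*$ for which \eqref{hyp} holds with every $q<p$.

We use \eqref{star} for $a^*$ with $q=p-\gamma$. Then $b_j=0$ for $\lambda_j>p$, and the decay of $w_j$ forces $b_j=-\M_j(\infty)$ for $\lambda_j<p$. With $c_j=a_j^*+b_j$, the sequence $a^*$ is admissible and satisfies the claim. Any other admissible $a$ differs from $a^*$ only where $\lambda_j=p$, and \eqref{shift} with $q=p$ gives the claim for $a$.
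\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
By \eqref{dyadic}, $z_j=o(e^{-pt})$ if $\lambda_j\ne p$. If $\lambda_j=p$, then $p\ge1$, $z_j=O(te^{-pt})$, and $\dot z_j+pz_j=O(\omega)$ by \eqref{Mdot}. Consequently
\[
\|\E[\varphi]\|\lesssim\omega(t)+e^{-(p+\gamma)t}.
\]
By Lemma \ref{L1} and Proposition \ref{P2}, the $j$th mode of $\rho-\sigma[\varphi]$ is $O(e^{-(p+\gamma)t})$ if $\lambda_j=p$, and $z_j+O(e^{-(p+\gamma)t})$ otherwise. Together with Lemma \ref{L4}, this shows that $S(t)=o(e^{-pt})$ in Proposition \ref{P1}, which we apply with $\kappa=p+1$. The proof for $O$ is the same.
\end{proof}

\subsection{The remainder of the expansion}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Theta(t)$ be the first term of $D_a(t)$, so that $\omega\le\Theta$. Assume first that $a$ is admissible.

For $0<\lambda_j<\Lambda$, the function $z_j$ differs from $R^{-\lambda_j}(c_j-a_j+\M_j(R))$ by $O(\omega)$. For $j=0$ and for $\lambda_j\ge\Lambda$ we have $|z_j|\lesssim\Theta$. If $\psi_i$ is the radial eigenfunction with eigenvalue $\Lambda$, then \eqref{trace} gives
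\[
|z_0|+|z_i|\gtrsim\int\Big(1-\chi\Big(\frac yR\Big)+\chi\Big(\frac yR\Big)\frac{|y|^\Lambda}{R^\Lambda}\Big)d\mu\ge\Theta .
\]
It follows that $|z_j|\lesssim D_a$ for every $j$, and that $D_a\lesssim\sum_{\lambda_j\le\Lambda}|z_j|$. As $|w_j|\lesssim\|w\|_1$, Proposition \ref{P2} now yields the lower bound.

For $s\le t$ we have
\[
\Theta(s)\le e^{\Lambda(t-s)}\Theta(t),\qquad|\M_j(e^t)-\M_j(e^s)|\lesssim e^{\lambda_jt}\Theta(s).
\]
Hence $D_a(s)\lesssim e^{2\Lambda(t-s)}D_a(t)$. We apply Proposition \ref{P1} with $\kappa=2\Lambda+1$. By Proposition \ref{P2} and Lemma \ref{L4}, $S(s)\lesssim D_a(s)+e^{-(p+\gamma)s}$, and the upper bound follows.

If $a$ is not admissible, let $q<p$ be the least eigenvalue at which it differs from an admissible $a^*$. By \eqref{dyadic}, used with an exponent in $(q,p)$ that is not an eigenvalue, $D_{a^*}=o(e^{-qt})$. By \eqref{shift} and the case already treated, both $D_a$ and $\|\rho-\sigma_a^p\|_1$ are then comparable to $e^{-qt}$.
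\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\sigma_a^p$ vanishes outside $B_2$, (a) implies $\mu(|y|>R)=o(R^{-p})$ by Lemma \ref{L4}(i). We may thus assume this condition in both directions, and Theorem \ref{T2} applies. It shows that (a) is equivalent to $R^pD_a\to0$ for some $a$, which must be admissible. For admissible $a$, \eqref{dyadic} gives
\[
R^pD_a(t)=\sum_{\lambda_j=p}|c_j-a_j+\M_j(R)|+o(1).
\]
So (a) holds if and only if $\M_j(R)$ converges whenever $\lambda_j=p$, and then $a_j=c_j+\lim\M_j(R)$ for all $0<\lambda_j\le p$. By \eqref{trace}, this is (b). The version with $O$ follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For large $t$, $\hat\sigma_a^p$ is supported in $B_{3/2}$. Hence $d_r(\rho,\hat\sigma_a^p)^r\ge2^{-r}\int_{|x|\ge2}\rho\,dx$, and Lemma \ref{L4}(i) shows that the tail condition is necessary.

Conversely, assume the tail condition, and take $a$ and $\varphi$ from Proposition \ref{P3} at the order $rp$. Then $\sigma[\varphi]$ has mass $M+o(e^{-rpt})$, and so $\|\rho-\hat\sigma[\varphi]\|_1=o(e^{-rpt})$. By \eqref{far} with $\kappa=rp+1$, and because $p>1$,
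\[
\int_{|x|\ge2}|x|^r\rho(t)\,dx\lesssim\sum_{n\ge0}e^{rn}\big(\omega(t+n)+e^{-\kappa(t+n)}\big)=o(e^{-rpt}).
\]
The inequality $d_r(f,g)^r\le2^{r-1}\int|x|^r|f-g|\,dx$ \cite[Theorem 6.15]{Vil} now gives $d_r(\rho,\hat\sigma[\varphi])=o(e^{-pt})$. Finally, by Lemma \ref{L2} and because $r>1$,
\[
d_r(\hat\sigma[\varphi],\hat\sigma_a^p)\lesssim\|\varphi-\varphi_a^p\|=o(e^{-pt}).
\]
The proof for $O$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Let $w=\rho-\sigma_a^p$. By Proposition \ref{P3}, $e^{pt}w$ is bounded in $L^1$. By \eqref{int}, which holds for any $r_1<1$ once $t$ is large, it is also bounded in $C^1_{\rm loc}(B_1)$. Let $\tilde W$ be a weak-$*$ limit of the measures $e^{pt}w\,dx$ along a sequence $t\to\infty$.

The images of $e^{pt}\mu$ under $y\mapsto e^{-t}y$ converge vaguely on $\R^N\setminus\{0\}$ to the measure $\pi$ given in polar coordinates by $ps^{-p-1}ds\,d\nu$. By \eqref{transport}, $\tilde W=\pi$ on $\{|x|>1\}$. Proposition \ref{P2} gives
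\[
\int\chi\Psi_j\,d\tilde W=\lim_{t\to\infty}e^{pt}z_j=\int\big(\chi-\mathbf 1_{\{\lambda_j<p\}}\big)|x|^{\lambda_j}\psi_j\Big(\frac x{|x|}\Big)\,d\pi,
\]
where \eqref{dyadic} controls the contributions of small and large $|x|$. Subtracting $\int_{|x|>1}\chi\Psi_j\,d\pi$, we find that $\tilde W|_{\bar B_1}$ satisfies \eqref{W}. These relations determine a measure on $\bar B_1$, because polynomials are dense in $C(\bar B_1)$. The Arzel\`a--Ascoli theorem completes the proof.

(ii) For $\lambda_j=p$, an integration by parts in $|y|$ gives $\M_j(R)=(p\nu_j+o(1))\log R$. Thus $z_j=(p\nu_j+o(1))te^{-pt}$, and the claim follows from Proposition \ref{P3} and Lemma \ref{L1}.
\end{proof}

\subsection{Prescribed coefficients and resonances}\label{S5}

\begin{proof}[Proof of Theorem \ref{T5}(i)]
We use the shooting method of {\sc Wa\.zewski} \cite{Waz}. Choose $p<q<q'$ with $\Gamma\cap(p,q']=\emptyset$. For $b=(b_j)_{0\le\lambda_j\le p}$ with $|b|\le2$, let $\rho$ be the solution on $[T,\infty)$ with
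\[
\rho(T)=\sigma\Big[\varphi_a^p(T)+e^{-qT}\sum_jb_j\psi_j\Big].
\]
Put $w=\rho-\sigma_a^p$ and $\xi(t)=e^{qt}(w_j(t))_{0\le\lambda_j\le p}$. Below, constants do not depend on $T$ or $b$, and $o(1)$ refers to $T\to\infty$, uniformly in $b$ and $t\ge T$.

By comparison, $\rho$ stays between two stationary solutions $\Phi(v_*\pm o(1))$. So for large $T$, Proposition \ref{P1} applies with $\kappa=q+1$ and without exterior term. Moreover, \eqref{mode} reads
\begin{equation}\label{shoot}
|\dot w_j+\lambda_jw_j|\le o(1)\big(\|w\|_1+e^{-qt}\big).
\end{equation}
By Lemma \ref{L1}, $\xi(T)=b+o(1)$ and $\|w(T)\|_1\lesssim e^{-qT}$.

Suppose that $|\xi|\le1$ on $[T,t_1]$, and let $X=\sup_{[T,t_1]}e^{qt}\|w\|_1$. If $\lambda_j>p$, then $\lambda_j>q$, and \eqref{shoot} gives $e^{qt}|w_j|\lesssim1+o(1)X$ on $[T,t_1]$. Proposition \ref{P1} yields $X\lesssim1+o(1)X$, and so $X\lesssim1$. If moreover $|\xi(t_1)|=1$, then \eqref{shoot} gives
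\begin{equation}\label{exit}
\xi(t_1)\cdot\dot\xi(t_1)\ge q-p-o(1)>0 .
\end{equation}

Fix $T$ large, and assume that $t_b=\inf\{t\ge T:|\xi(t)|\ge1\}$ is finite for every $b$. By (F1), $\xi$ is continuous in $(t,b)$, and by \eqref{exit}, $t_b$ is continuous in $b$. Then $b\mapsto\xi(t_b)$ is a continuous map without zeros on $\{|b|\le2\}$ that equals $b+o(1)$ on the boundary. This is impossible by degree theory. Hence $t_b=\infty$ for some $b$, and for this $b$ we have $\|w(t)\|_1\lesssim e^{-qt}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(ii)]
{\em Step 1. Irrational $m$.} Each $\lambda\in\Gamma$ has a unique representation $\lambda=n(\lambda)+(m-1)n'$ with integers $n(\lambda)$ and $n'$. The function $n$ is additive, and $\psi_j$ has degree $n(\lambda_j)$. We claim that $P_\lambda$ is independent of $t$ and has degree at most $n(\lambda)$. If this is true below $\lambda$, the sum in \eqref{rec} is independent of $t$ and has degree at most $n(\lambda)-2$. It is therefore orthogonal to every $\psi_j$ with $\lambda_j=\lambda$, and the claim follows for $\lambda$.

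\medskip

{\em Step 2. Rational $m$ and $N\ge2$.} Choose $k\in\N$ with $(m-1)k\in2\N$. Then $\ell=\lambda_{0k}/2$ is an integer larger than $k$. The polynomial $f=\mathrm{Re}\,(x_1+ix_2)^\ell$ is an eigenfunction with eigenvalue $\ell$. For $a_j=\la f,\psi_j\ra$ we have $P_\ell=f$, and $P_\lambda=0$ for all other $\lambda<2\ell$. If $h$ is the radial eigenfunction with eigenvalue $\lambda_{0k}=2\ell$, then
\[
\partial_t\la P_{2\ell},h\ra=\ell^2\big\la(x_1^2+x_2^2)^{\ell-1},h\big\ra=c\,\big\la|x|^{2\ell-2},h\big\ra,\qquad c>0 .
\]
In the variable $s=|x|^2$, $h$ is the orthogonal polynomial of degree $k$ for the weight $s^{N/2-1}(1-s)^{1/(m-1)-1}$ on $(0,1)$. Since $\ell-1\ge k$, Rodrigues' formula and $k$ integrations by parts turn the last product into a nonzero multiple of
\[
\int_0^1s^{\ell+N/2-2}(1-s)^{k-1+1/(m-1)}\,ds>0 .
\]

{\em Step 3. Rational $m$ and $N=1$.} Now $\psi_n$ has degree $n$, and $\lambda_n=\frac{m-1}2n(n+\vartheta)$ with $\vartheta=\frac2{m-1}-1$. Choose $k\in\N$ such that $k\vartheta$ is an integer, and put $i=2k+1$ and $j=k(2k+2+\vartheta)$. Then $j>i$ and $\lambda_i+\lambda_j=\lambda_{j+1}=:\lambda$. Let $h=\psi_{j+1}$, and let only $a_i$ and $a_j$ be nonzero. The coefficient of $a_ia_j$ in $\partial_t\la P_\lambda,h\ra$ is
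\[
B=\la Q(\psi_i,\psi_j)+Q(\psi_j,\psi_i),h\ra,
\]
and it suffices to show that $B\neq0$.

For small $a$, we push $\rho_*$ forward by
\[
X(t,y)=y+\xi(t,y),\qquad\xi=\sum_{n=i,j}a_n\lambda_n^{-1}e^{-\lambda_nt}\psi_n' .
\]
The image is $\sigma[\varphi]$, where $(v_*+\varphi)(X)=v_*X_y^{1-m}$. Hence $\varphi=\sum_na_ne^{-\lambda_nt}\psi_n+O(|a|^2)$, and the coefficient of $a_ia_j$ in $\varphi$ is $e^{-\lambda t}$ times a polynomial in $x$. We test \eqref{sigeq} with $h$. On the right-hand side, the coefficient of $a_ia_j$ is $-e^{-\lambda t}B$, because the range of $\Ha-\lambda$ is orthogonal to $h$. The left-hand side equals
\[
\int h'(X)\big[\rho_*(X_t+X)+(\rho_*^mX_y^{-m})_y\big]dy=-\frac{m(m+1)}2\int\rho_*^m\xi_y^2h''\,dy+O(|a|^3),
\]
since the terms of order zero and one in the bracket vanish. Therefore
\[
B=\frac{m(m+1)}{\lambda_i\lambda_j}\int\rho_*^m\,\psi_i''\psi_j''\psi_{j+1}''\,dy .
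\]
The three factors are Gegenbauer polynomials for the weight $\rho_*^m$. Their degrees $2k-1$, $j-2$, $j-1$ have an even sum and satisfy the triangle inequalities. By Dougall's formula \cite[Sec.\ 6.8]{AAR}, such an integral is nonzero.
\end{proof}

\section*{Appendix: Smooth pressures and tails}

We first state the four auxiliary results. The first two concern the map $\varphi\mapsto\sigma[\varphi]$. In both, $\|\varphi\|$ and $\|\tilde\varphi\|$ are assumed to be smaller than a constant depending on $N$ and $m$.

\begin{lemma}[From pressure to density]\label{L1}
The function $\sigma[\varphi]$ belongs to $W^{1,1}(\R^N)$ and is supported in $\bar B_{1+C\|\varphi\|}$. Moreover,
\[
\int_{B_2}\Phi'(v_*+\varphi)\,dx\le C,\qquad\|\sigma[\tilde\varphi]-\sigma[\varphi]\|_1\le C\|\tilde\varphi-\varphi\|,
\]
and, for $f\in C^1(\bar B_2)$,
\[
\Big|\int(\sigma[\tilde\varphi]-\sigma[\varphi])f\,dx-\la\tilde\varphi-\varphi,f\ra\Big|\le C(\|\varphi\|+\|\tilde\varphi\|)\,\|\tilde\varphi-\varphi\|\,\|f\|_{C^1}.
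\]
If $\varphi$ depends smoothly on time, then $\sigma=\sigma[\varphi]$ satisfies
\begin{equation}\label{sigeq}
\partial_t\sigma-\nabla\cdot(x\sigma)-\Delta\sigma^m=\mathbf 1_{B_2}\Phi'(v_*+\varphi)\E[\varphi],
\end{equation}
and each term is locally integrable.
\end{lemma}

\begin{lemma}[Transport between nearby profiles]\label{L2}
For $1<r<\infty$ we have $d_r(\hat\sigma[\varphi],\hat\sigma[\tilde\varphi])\le C\|\tilde\varphi-\varphi\|$.
\end{lemma}

The other two concern the solution of \eqref{conf} with a datum of mass $M$.

\begin{lemma}[A first rate]\label{L3}
If $\mu$ has a finite moment of some positive order, there is $\gamma_0>0$ with $\|\rho(t)-\rho_*\|_\infty+\|\rho(t)-\rho_*\|_1\lesssim e^{-\gamma_0t}$ for $t\ge1$.
\end{lemma}

\begin{lemma}[The tail is transported]\label{L4}\mbox{}
\begin{itemize}
\item[(i)] For every $\mu$ and all large $t$, we have $\omega(t+2)\le2\int_{|x|\ge2}\rho(t)\,dx$.
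\item[(ii)] If $\mu$ has a finite moment of some positive order, there is $\gamma_1>0$ such that, for all $\delta,\kappa>0$,
\begin{equation}\label{far}
\sup_{0<s\le t}\int_{|x|\ge(1+\delta)e^{t-s}}\rho(s)\,dx\lesssim\omega(t)+e^{-\kappa t},
\end{equation}
and, for every $f\in C^2_b(\R^N)$ that vanishes on $B_{1+\delta}$,
\begin{equation}\label{transport}
\Big|\int\rho(t)f\,dx-\int f(e^{-t}y)\,d\mu\Big|\lesssim e^{-\gamma_1t}\omega(t)+e^{-\kappa t}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L1}]
The claim on the support is clear. Let $v=v_*+\varphi$ and
\[
h=2v-x\cdot\nabla v=1+2\varphi-x\cdot\nabla\varphi\ge\tfrac12\quad\mbox{on }B_2 .
\]
In particular $\nabla v\ne0$ on $\{v=0\}$. As $\Phi$ is locally absolutely continuous, $\sigma=\sigma[\varphi]$ lies in $W^{1,1}$ and the chain rule holds, also in space-time. Equation \eqref{sigeq} follows from $\nabla\sigma^m=\sigma\nabla v$ and $\Phi(v)=(m-1)v\Phi'(v)$.

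The last identity also gives $h\Phi'(v)=\frac2{m-1}\sigma-x\cdot\nabla\sigma$ in $B_2$, that is,
\begin{equation}\label{ibp}
\Phi'(v)f=\sigma\Big(\frac{2f}{(m-1)h}+\nabla\cdot\frac{xf}h\Big)-\nabla\cdot\Big(\sigma\,\frac{xf}h\Big).
\end{equation}
Integrating \eqref{ibp} with $f=1$ bounds $\int_{B_2}\Phi'(v)\,dx$. With $\varphi_\theta=\varphi+\theta(\tilde\varphi-\varphi)$ we have, in $B_2$,
\begin{equation}\label{segment}
\sigma[\tilde\varphi]-\sigma[\varphi]=\int_0^1\Phi'(v_*+\varphi_\theta)(\tilde\varphi-\varphi)\,d\theta,
\end{equation}
which gives the $L^1$ bound. By this bound and \eqref{ibp},
\[
\Big|\int_{B_2}\big(\Phi'(v_*+\varphi_\theta)-\Phi'(v_*)\big)f\,dx\Big|\le C\|\varphi_\theta\|\,\|f\|_{C^1}.
\]
We apply this to $(\tilde\varphi-\varphi)f$ in place of $f$ and use \eqref{segment} again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $f=\tilde\varphi-\varphi$ and $\hat\sigma=\hat\sigma[\varphi_\theta]$. By \eqref{ibp},
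\[
\partial_\theta\hat\sigma+\nabla\cdot(\hat\sigma V)=\hat\sigma g,\qquad|V|+|g|\le C\|f\|,\qquad\int\hat\sigma g\,dx=0 .
\]
Since $v_*+\varphi_\theta$ is concave on $B_2$, we have $\hat\sigma(x)\hat\sigma(y)\le C\hat\sigma(z)$ for all $z$ on the segment $[x,y]$. For a test function $\zeta$ it follows that
\begin{align*}
\Big|\int\hat\sigma g\zeta\,dx\Big|&=\frac1M\Big|\iint g(x)(\zeta(x)-\zeta(y))\hat\sigma(x)\hat\sigma(y)\,dx\,dy\Big|\\
&\le C\|f\|\int_0^1\iint_{B_2\times B_2}(\hat\sigma|\nabla\zeta|)\big((1-s)x+sy\big)\,dx\,dy\,ds\\
&\le C\|f\|\int\hat\sigma|\nabla\zeta|\,dx .
\end{align*}
In the last step we changed variables in $x$ for $s\le\frac12$ and in $y$ otherwise. By the Hahn--Banach theorem, $\hat\sigma g=\nabla\cdot(\hat\sigma V')$ with $|V'|\le C\|f\|$. So $\hat\sigma$ solves a continuity equation with velocity bounded by $C\|f\|$, and the claim follows from \cite[Theorem 8.3.1]{AGS}.
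\end{proof}

For the remaining proofs we test \eqref{conf} with $f(e^{s-t}x)$, where $t$ is fixed and $f\in C_b^2$. The drift term cancels, and for $0<s\le t$ we get
\begin{multline}\label{weak}
\int\rho(s,x)f(e^{s-t}x)\,dx-\int f(e^{-t}y)\,d\mu\\
=\int_0^se^{2(s'-t)}\int\rho(s',x)^m(\Delta f)(e^{s'-t}x)\,dx\,ds'.
\end{multline}

\begin{proof}[Proof of Lemma \ref{L3}]
Let the moment of order $q\in(0,1]$ be finite. Given $t\ge1$, put $L=e^{t/2}$, and let $\rho'$ be the solution with datum $\mathbf 1_{B_L}\mu+\mu(|y|\ge L)\delta_0$. By (F1), $\|\rho(t)-\rho'(t)\|_1\lesssim L^{-q}$. Applying \eqref{weak} to truncations of $|x|^2$ and using (F2), we get $\int|x|^2\rho'(1)\,dx\lesssim L^2$. Hence $d_2(\rho'(t),\rho_*)\lesssim e^{-t/2}$ by (F3).

We now mollify $\rho(t)-\rho_*$ at a scale $\eta\le1$. If $\theta$ is the H\"older exponent in (F2), this gives
\[
\|\rho(t)-\rho_*\|_\infty\lesssim\eta^\theta+\eta^{-N-1}e^{-qt/2},
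\]
and we optimize in $\eta$. Since the masses agree, $\|\rho-\rho_*\|_1=2\int_{B_1}(\rho_*-\rho)_+\,dx$ obeys the same bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
(i) Let $\rho'\le\rho$ be the solution whose datum is the restriction of $\mu$ to $\{|y|>e^{t+2}\}$. By \eqref{weak} with $f=1-\chi$ and by (F2),
\[
\int_{|x|\ge2}\rho(t)\,dx\ge\int\rho'(t)(1-\chi)\,dx\ge\omega(t+2)-C\omega(t+2)^{1+2\alpha(m-1)} .
\]
The claim follows because $\omega(t)\to0$.

(ii) Let $F_\delta(t)$ denote the left-hand side of \eqref{far}. By (F2) and Lemma \ref{L3},
\[
\int_0^te^{2(s-t)}\sup_{|x|\ge1}\rho(s,x)^{m-1}\,ds\lesssim e^{-\gamma_1t},\qquad\gamma_1=\min\{1,(m-1)\gamma_0\}.
\]
If $f$ vanishes on $B_{1+\delta}$, the right-hand side of \eqref{weak} is therefore $O(e^{-\gamma_1t}F_\delta(t))$. Choosing such an $f$ with $0\le f\le1$ and $f=1$ outside $B_{1+2\delta}$, we obtain
\[
F_{2\delta}(t)\le\omega(t)+C_\delta e^{-\gamma_1t}F_\delta(t).
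\]
We iterate this $n\ge\kappa/\gamma_1$ times, starting from $F_{2^{-n}\delta}\le M$, and arrive at \eqref{far}. Inserting \eqref{far} into the bound for the right-hand side of \eqref{weak} gives \eqref{transport}.
\end{proof}

\end{document}
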